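\documentclass{article}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\n}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\sg}{\boldsymbol{\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Measuring Gluino Decays to Top and Bottom Quarks\\ without a Mass Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how the relative rates of gluino decays to top and bottom quarks can be measured when the superpartner masses are unknown. Existing methods fit event counts to efficiencies simulated at assumed masses. In the original study, a wrong assumption shifted the $t\bar t/b\bar b$ ratio by up to a factor of two, mostly through the missing energy cut. We show that this dependence can be removed exactly, at parton level and at lowest order in the decays. For a bino LSP and heavy squarks, a weighted sum over $t\bar tb\bar b$ events equals the number of selected $b\bar bb\bar b$ events times the ratio of squared top and bottom couplings. The weight contains no superpartner mass. The identity holds for any production mechanism and any missing energy cut, allows for a known detector acceptance, and needs only two reconstructed tops. Together with a second sum rule, it gives both mass ratios of the third generation squarks. The same data determine the differential branching ratio and, if CP is conserved, the gluino and LSP masses and the integrated ratio. We also give two-sided bounds that need no spin analysis, and a measurement of the differential $tt$, $tb$ and $bb$ ratios that covers wino and higgsino LSPs.
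\end{abstract}

\section{Introduction}

Supersymmetric spectra in which the squarks are heavier than the gluino often lead to final states rich in top and bottom quarks. If the squarks cannot be produced, the rates for $\tilde g\to t\bar t\chi$, $t\bar b\chi$ and $b\bar b\chi$ are among the few observables sensitive to their masses. These rates also reveal the nature of the lightest superpartner (LSP).

Acharya, Grajek, Kane, Kuflik, Suruliz and Wang~\cite{Acharya} proposed to measure them by fitting lepton and $b$-jet counts, following Ref.~\cite{Marmoset}. They chose this route after finding an efficiency of $0.02\%$ for four top candidates, compared with $16.7\%$ for two. Their fit needs efficiencies simulated at assumed gluino and LSP masses. Changing the assumed gluino mass by about 100~GeV changed ${\rm Br}(t\bar t)/{\rm Br}(b\bar b)$ by up to a factor of two, and the inferred sbottom to stop mass ratio by up to $20\%$. They traced most of this to the missing energy cut.

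Later work has treated the discovery reach~\cite{Kane}, branching fractions in high scale supersymmetry~\cite{Sato}, limits for mixed decays~\cite{Triangles,ATLAS}, and mass measurement from rates~\cite{Baer}. All of it uses signal efficiencies simulated for a specified spectrum. Mixture models reduce the reliance on simulation for Standard Model four-top production~\cite{Alvarez}, but they assume conditional independence of the jet multiplicities and do not correct for events lost to cuts. We know of no earlier measurement of the gluino decay pattern that is exactly independent of the masses and of the production model.

In this article we construct one. In a $t\bar tb\bar b$ event we replace the top pair by a massless pair with the same total momentum. This leaves the missing energy unchanged, so the event can be passed through the cuts used for the $b\bar bb\bar b$ sample. The difficulty is that a massive pair and a massless pair are not produced alike, and their difference depends on the unknown masses. We find a weight, built from Standard Model quantities alone, that cancels this difference.

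Several ingredients come from earlier work. Replacing particles in recorded events is the embedding technique of Refs.~\cite{Embed}. Weights that remove form factors from tests of lepton universality were studied in Refs.~\cite{Weights}. The closest result is that of Groote et al.~\cite{Groote}, who showed that the lepton mass factors out of the quadrupole term in semileptonic decays. We use the same property for the quadrupole part of our weight. It does not determine the angle-integrated rate, and for gluinos it cannot be applied as it stands, since in a $b\bar bb\bar b$ event one does not know which quarks belong together. Our new steps are a spin correlation that restores the angle-integrated rate, and a sum rule in which that pairing is never needed. Top polarization is a known probe of chiral couplings~\cite{Pol}, and we measure it with the polarimeter of Ref.~\cite{Tweedie}.

Section~\ref{sec:models} specifies the models and assumptions. Section~\ref{sec:selection} defines the event samples. In section~\ref{sec:pair} we derive the spin structure of a top pair and correct for acceptance. Section~\ref{sec:measure} contains the sum rules and their consequences.

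Our aim is to eliminate the leading systematic error of the template method. The price is that top momenta must be measured and that more events are needed. All results are analytic, and no simulation has been performed.

\section{Models and Assumptions}
\label{sec:models}

Let $m$ and $m'$ be the gluino and LSP masses, and let $\Delta=m-m'>2m_t$. Until section~\ref{sec:chargino} we take a bino LSP and heavy squarks. The decays to third generation quarks then come from the dimension-six interaction~\cite{GGS}
\begin{equation}
\mathcal L=J^{a\mu}\sum_{f=t,b}\bar f\gamma_\mu T^a(v_f+a_f\gamma_5)f,\qquad
J^{a\mu}=\bar\chi\gamma^\mu\left(e^{i\phi}P_R-e^{-i\phi}P_L\right)\tilde g^a .
\label{eq:L}
\end{equation}
Here $v_f$ and $a_f$ are real, and $\phi$ allows for a relative phase of the gaugino masses. At tree level the chiral couplings $c_{fL}=v_f-a_f$ and $c_{fR}=v_f+a_f$ are
\begin{equation}
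c_{tL}=c_{bL}=-\frac{g_sg'}{6m_Q^2},\qquad c_{tR}=\frac{2g_sg'}{3m_U^2},\qquad c_{bR}=-\frac{g_sg'}{3m_D^2},
\label{eq:match}
\end{equation}
where $m_Q$, $m_U$ and $m_D$ are the masses of the third generation doublet and the two singlets. We will measure
\begin{equation}
r=\frac{c_{tR}^2+c_{tL}^2}{c_{bR}^2+c_{bL}^2}=\frac{v_t^2+a_t^2}{v_b^2+a_b^2},\qquad
r'=\frac{c_{tR}^2-c_{tL}^2}{c_{bR}^2+c_{bL}^2}=\frac{2v_ta_t}{v_b^2+a_b^2}.
\label{eq:r}
\end{equation}
By Eq.~(\ref{eq:match}) these fix both squark mass ratios:
\begin{equation}
\left(\frac{m_U}{m_Q}\right)^4=16\,\frac{r-r'}{r+r'},\qquad
\left(\frac{m_D}{m_U}\right)^4=\frac{r+r'}{4(2-r+r')}.
\label{eq:squarks}
\end{equation}
A single branching ratio constrains only one combination of them. For very heavy squarks, Eq.~(\ref{eq:r}) refers to the couplings at the gluino scale, whose running is given in Ref.~\cite{GGS}.

Throughout the paper, ``exact'' means exact under two assumptions.
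\begin{enumerate}
\item The gluino, top and $W$ are narrow, their decays are treated at lowest order, and $m_b=0$.
\item Measured momenta are parton momenta. In retained events, the direct $b$ quarks and the three decay products of each hadronic top are correctly identified, and backgrounds have been subtracted. The probability of retaining an event is a known, charge-blind function of the visible momenta.
\end{enumerate}
We assume nothing about how the gluinos are produced. Their momenta, their spin correlations and the radiation accompanying production are arbitrary. Other decay modes, for example to light quarks, may have any branching ratio. No quark charge is measured.

\section{Signal Selection}
\label{sec:selection}

We use two samples. The first has four direct $b$ quarks. The second has two direct $b$ quarks and two hadronic tops. Let $Y$ denote the rest of the event, including the missing transverse momentum.

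The selection of the first sample is described by a bounded function $F(p_1,p_2,p_3,p_4,Y)\ge0$, symmetric in the four quark momenta. It includes all cuts and tagging efficiencies. We write $N_F$ for the expected number of selected events. Fix a mass $m_0>2m_t$. We require that $F$ vanish unless each of the three ways of pairing the quarks contains a pair heavier than $m_0$. This is a cut on observed momenta. The missing energy cut is arbitrary.

Label the two gluinos at random. Let $q_1$ and $q_2$ be the total momenta of their quark pairs, with $s_i=q_i^2$ and $s\equiv s_1$. Suppose gluino 2 decays to $b$ quarks with momenta $p_3,p_4$, and gluino 1 decays to $f\bar f$. Put
\[
z=(q_1,p_3,p_4,Y).
\]
In the rest frame of $q_1$, the quark $f$ has direction $\n$ and velocity $\beta=(1-4m_f^2/s)^{1/2}$.

By Eq.~(\ref{eq:L}), the amplitude depends on $f$ and $\n$ only through the current
\[
j^\mu=\bar u\gamma^\mu(v_f+a_f\gamma_5)v .
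\]
The colour sum is the same for both flavours. At fixed $q_1$, the phase space of the pair is proportional to $\beta\,d\Omega_{\n}/4\pi$. Regard $j^\mu$ as a vector $|j^\mu\rangle$ in the four-dimensional spin space of the pair, and for a spin operator $O$ define
\[
h^{\mu\nu}[O]=\frac{\langle j^\nu|O|j^\mu\rangle}{2s}.
\]
Squaring the amplitude and summing over everything unobserved gives
\begin{equation}
dN_f=dW_{\mu\nu}(z)\;\beta\,h_f^{\mu\nu}[1]\,\frac{d\Omega_{\n}}{4\pi}.
\label{eq:fact}
\end{equation}
The tensor $W$ is Hermitian and positive semidefinite. It contains the production process, the masses $m$ and $m'$, and the missing energy spectrum. It is unknown, but it is \emph{the same for $f=t$ and $f=b$}. This is the only fact about it that the sum rules will use. All components below refer to the rest frame of $q_1$.

\section{Reconstructing One Top Pair}
\label{sec:pair}

\subsection{Spin structure}

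The following reduction is the familiar one for $e^+e^-\to t\bar t$~\cite{Parke}. In the Dirac representation, with $E=\sqrt s/2$ and $\mathbf p=E\beta\n$, the spinors are
\[
u=\sqrt{E+m_f}\begin{pmatrix}\xi\\ \pi\xi\end{pmatrix},\qquad
v=\sqrt{E+m_f}\begin{pmatrix}-\pi\eta\\ \eta\end{pmatrix},\qquad
\pi=\frac{\sg\cdot\mathbf p}{E+m_f}.
\]
We now drop the flavour index and write $\Pi^{ij}=\delta^{ij}-n^in^j$. Direct multiplication gives
\begin{align}
j^0&=\sqrt s\;a\sqrt{1-\beta^2}\;\xi^\dagger\eta,\nonumber\\
j^i&=\sqrt s\left[v\,\Pi^{ik}-ia\beta\,\epsilon^{ijk}n^j+v\sqrt{1-\beta^2}\,n^in^k\right]\xi^\dagger\sigma^k\eta .
\label{eq:current}
\end{align}
The bilinear $\xi^\dagger\eta$ creates the spin singlet, and $\xi^\dagger\sigma^k\eta$ creates the triplet. Each has squared norm 2.

Let $P_s$ project on the singlet, and let $P_+$, $P_0$, $P_-$ project on the triplet states with spin $+1$, $0$, $-1$ along $\n$. The matrix in brackets in Eq.~(\ref{eq:current}) has eigenvalue $v\sqrt{1-\beta^2}$ along $\n$, and eigenvalues $v\pm\beta a$ on the two circular polarizations. The sign is fixed by noting that at $\beta=1$ a right-handed current creates the state $P_+$. The only nonzero components are therefore
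\begin{equation}
h^{ij}[P_\pm]=\tfrac12(v\pm\beta a)^2(\Pi^{ij}\pm A^{ij}),\quad
h^{ij}[P_0]=(1-\beta^2)v^2n^in^j,\quad
h^{00}[P_s]=(1-\beta^2)a^2,
\label{eq:proj}
\end{equation}
where $A^{ij}$ is antisymmetric and linear in $\n$. Terms odd in $\n$ will always average to zero. We write $\simeq$ for equality up to such terms.

We need two spin operators, with $\sg_1$ acting on the top and $\sg_2$ on the antitop:
\begin{align}
S&=P_++P_--2P_0=\tfrac12\left[3(\sg_1\cdot\n)(\sg_2\cdot\n)-\sg_1\cdot\sg_2\right],\nonumber\\
H&=P_+-P_-=\tfrac12(\sg_1+\sg_2)\cdot\n .
\label{eq:SH}
\end{align}
The first is the tensor force operator of nuclear physics. From Eq.~(\ref{eq:proj}),
\begin{align}
h^{ij}[1]&\simeq(v^2+\beta^2a^2)\delta^{ij}-\beta^2(v^2+a^2)n^in^j,\qquad h^{00}[1]=(1-\beta^2)a^2,\label{eq:h1}\\
h^{ij}[S]&\simeq(v^2+\beta^2a^2)\Pi^{ij}-2(1-\beta^2)v^2n^in^j,\label{eq:hS}\\
h^{ij}[H]&\simeq2\beta va\,\Pi^{ij}.\label{eq:hH}
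\end{align}
Neither $h[S]$ nor $h[H]$ has time components. Averaging Eq.~(\ref{eq:hS}) over $\n$, we find
\begin{equation}
\av{h^{ij}[S]}=\tfrac23\left[v^2+\beta^2a^2-(1-\beta^2)v^2\right]\delta^{ij}
=\beta^2(v^2+a^2)\av{\Pi^{ij}} .
\label{eq:key}
\end{equation}
This is the average for a massless pair, multiplied by the known factor $\beta^2$.

The choice of $S$ is forced. For a general combination $\alpha_+P_++\alpha_-P_-+\alpha_0P_0+\alpha_sP_s$, removing the time component requires $\alpha_s=0$. Removing the $va$ term requires $\alpha_+=\alpha_-$. Equal coefficients for $v^2$ and $a^2$ then require $\alpha_0=-2\alpha_+$. In particular, a plain count of top pairs does not have the property~(\ref{eq:key}).

\subsection{Measuring the spins}

Boost along $\pm\n$ to the two top rest frames. Relative to unpolarized decays, the hadronic decay distribution is given by the operator
\[
(1+\sg_1\cdot\uu_1)(1-\sg_2\cdot\uu_2).
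\]
Here $\uu$ is the average of the directions of the two light quarks, each weighted by its probability of being down-type~\cite{Tweedie}. For unpolarized decays $\uu$ is isotropic and never zero, with $\av{u^iu^j}=\kappa^2\delta^{ij}/3$ and $\kappa\approx0.64$. Thus the observables
\begin{equation}
\hat S=\frac{9}{2\kappa^4}\left[\uu_1\cdot\uu_2-3(\uu_1\cdot\n)(\uu_2\cdot\n)\right],\qquad
\hat H=\frac{3}{2\kappa^2}(\uu_1-\uu_2)\cdot\n
\label{eq:hat}
\end{equation}
reproduce $S$ and $H$ when averaged over the decays. Both are unchanged under $\uu_1\leftrightarrow\uu_2$, $\n\to-\n$, so we need not know which particle is the top.

\subsection{Acceptance}
\label{sec:acc}

Let $\omega$ denote $\n$ together with the two top decays. We extend $\av{\cdots}$ to mean the average over isotropic $\n$ and unpolarized decays. Let $e(\omega,z)$ be the probability that the event is retained. It includes thresholds, isolation, jet merging and tagging.

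At fixed $z$, Eq.~(\ref{eq:current}) shows that the distribution of $\omega$ is a polynomial in $\n$ of bounded degree, and is affine in each of $\uu_1$ and $\uu_2$. Whatever $W$, $v$ and $a$ may be, its charge-blind part therefore lies in a known finite-dimensional space of functions. Let $\varphi_k$ be a basis of that space. Given any weight $w(\omega)$ designed for a perfect detector, define
\begin{equation}
C_{kl}=\left\langle\frac{e\,\varphi_k\varphi_l}{p}\right\rangle,\qquad
w_e=\frac1p\sum_{k,l}\varphi_k\,(C^{-1})_{kl}\,\av{w\varphi_l},
\label{eq:dual}
\end{equation}
where $p(\omega)$ is any bounded, charge-blind trial density that is bounded away from zero. This is the optimal observable construction~\cite{Optimal}.

The matrix $C$ is invertible whenever $e>0$ on a set of positive measure. Indeed, a null vector would give a function in our space that vanishes on that set. At fixed lengths $|\uu_i|$ the function is analytic on a product of three spheres. It must then vanish on those spheres, and being affine in each $\uu_i$, it vanishes identically.

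By construction $\av{e\,w_e\varphi_k}=\av{w\varphi_k}$ for every $k$. Hence \emph{the sum of $w_e$ over retained events has the same expectation as the sum of $w$ over all events}. A poor choice of $p$ affects the variance and causes no bias. We choose $F$ so that $C^{-1}$ is bounded wherever a weight is needed. This only removes configurations in which a top pair could hardly be seen. From now on we quote $w$, and the replacement $w\to w_e$ is understood.

\section{Measuring the Gluino Decay Pattern}
\label{sec:measure}

\subsection{The sum rules}

Take a $t\bar tb\bar b$ event, with top pair momentum $q_1$. Replace the tops by two massless momenta $p_\pm=\tfrac12\sqrt s\,(1,\pm\n')$ in the rest frame of $q_1$, and define
\begin{equation}
G(\n')=\zeta(s_1,s_2)\,F(p_+,p_-,p_3,p_4,Y),\qquad
\zeta(s_1,s_2)=\frac{\theta_1}{\theta_1+\theta_2}.
\label{eq:G}
\end{equation}
Here $\theta_i=1$ if $s_i>m_0^2$ and $\theta_i=0$ otherwise, and $\zeta=0$ if both vanish. The factor $\zeta$ prevents double counting. The function $G$ is even. Its monopole and quadrupole parts are
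\[
G_0=\int\frac{d\Omega'}{4\pi}\,G(\n'),\qquad
G_2(\n)=\frac52\int\frac{d\Omega'}{4\pi}\,G(\n')\left[3(\n\cdot\n')^2-1\right].
\]
With $B_h$ the hadronic branching fraction of the top, assign to the event the weights
\begin{equation}
w=\frac{G_0\,\hat S+G_2(\n)}{B_h^2\,\beta^3},\qquad
w'=\frac{\left[G_0+G_2(\n)\right]\hat H}{B_h^2\,\beta^2}.
\label{eq:w}
\end{equation}
They depend only on measured momenta, on the chosen cuts and on Standard Model constants.

\medskip
\noindent\textbf{Result 1.} \emph{For all gluino and LSP masses, all production mechanisms and all selections $F$ allowed in sections~\ref{sec:selection} and~\ref{sec:acc}, the expected sums over the $t\bar tb\bar b$ sample are}
\begin{equation}
\boxed{\;\mathrm E\sum w=r\,N_F,\qquad \mathrm E\sum w'=r'\,N_F.\;}
\label{eq:main}
\end{equation}

To derive this, consider first the $b\bar bb\bar b$ sample. Wherever $F\neq0$, the true pairing has a pair heavier than $m_0$, so $\zeta(s_1,s_2)+\zeta(s_2,s_1)=1$. The gluinos were labelled at random, so the two terms contribute equally. Equations~(\ref{eq:fact}) and~(\ref{eq:h1}) at $\beta=1$ give
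\begin{equation}
N_F=2(v_b^2+a_b^2)\,I,\qquad
I=\int dW_{ij}\,\av{G\,\Pi^{ij}}=\int dW_{ij}\left[\tfrac23G_0\,\delta^{ij}-\av{G_2\,n^in^j}\right].
\label{eq:NF}
\end{equation}
The last step holds because $\Pi^{ij}$ has only monopole and quadrupole parts. The true pairing entered the argument, but it is not needed to count the events.

In the $t\bar tb\bar b$ sample the pairing is fixed by flavour. Either gluino may have produced the tops, which again gives a factor of 2. Averaging over the top decays turns $\hat S$ into $S$ and supplies a factor $B_h^2$. Therefore
\begin{equation}
\mathrm E\sum w=2\int dW_{\mu\nu}\,\frac{1}{\beta^2}\left[G_0\av{h_t^{\mu\nu}[S]}+\av{G_2\,h_t^{\mu\nu}[1]}\right].
\label{eq:step}
\end{equation}
By Eq.~(\ref{eq:key}), the first term in brackets is $\tfrac23\beta^2(v_t^2+a_t^2)G_0\delta^{ij}$. In the second term, $G_2$ removes every part of Eq.~(\ref{eq:h1}) that is independent of $\n$, including the time component. It leaves $-\beta^2(v_t^2+a_t^2)\av{G_2n^in^j}$. Hence
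\[
\mathrm E\sum w=2(v_t^2+a_t^2)\,I .
\]
In the same way, Eq.~(\ref{eq:hH}) gives
\[
\mathrm E\sum w'=2\int dW_{ij}\;2v_ta_t\,\av{(G_0+G_2)\Pi^{ij}}=2\,(2v_ta_t)\,I .
\]
Comparison with Eq.~(\ref{eq:NF}) proves Eq.~(\ref{eq:main}).

The cross section, the luminosity, the masses and the efficiency of the missing energy cut all sit in the common factor $I$, and cancel. Equation~(\ref{eq:squarks}) then gives the squark mass ratios. We did not use the form of $J^{a\mu}$. The sum rules therefore hold for any pair-produced particle whose decays to $t\bar t$ and $b\bar b$ proceed through one common current, as in Eq.~(\ref{eq:L}).

\subsection{Branching ratios and masses}

The branching ratios differ from the squared couplings by phase space factors. These can be measured in the same sample.

Let $P$ and $k$ be the gluino and LSP momenta. In the square of the matrix element of $J^\mu$, the terms containing the gluino spin are antisymmetric in $\mu\nu$, because the two chiral couplings in $J^\mu$ have equal modulus. The symmetric part is proportional to
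\[
L^{\mu\nu}=P^\mu k^\nu+k^\mu P^\nu-g^{\mu\nu}(P\cdot k+X),\qquad X=mm'\cos2\phi .
\]
Write $\Sigma=m^2+m'^2$ and $\Lambda=(m^2-m'^2)^2$. In the rest frame of $q_1=P-k$ we have
\[
P^0,\,k^0=\frac{\sqrt\Lambda\pm s}{2\sqrt s},\qquad
\mathbf P=\mathbf k,\qquad |\mathbf P|^2=\frac{\Lambda-2s\Sigma+s^2}{4s},\qquad P\cdot k=\frac{\Sigma-s}{2}.
\]
It follows that $dW_{00}=\rho(s)\,dW_{ii}$, with a sum over $i$, where
\begin{equation}
\rho(s)=\frac{L^{00}}{L^{ii}}=\frac{\Lambda-s(\Sigma+2X)}{\Lambda+s(\Sigma+6X)-2s^2}.
\label{eq:rho}
\end{equation}
This ratio depends on $s$ alone, so no cut on $z$ can change it.

Averaging Eq.~(\ref{eq:h1}) over $\n$ now gives the differential branching ratio
\begin{equation}
R(s)\equiv\frac{d\Gamma_{t\bar t}/ds}{d\Gamma_{b\bar b}/ds}=r\beta\left[1+(1-\beta^2)\,d(s)\right],\qquad
d(s)=\frac{\tfrac12v_t^2+\left(\tfrac32\rho-1\right)a_t^2}{v_t^2+a_t^2}.
\label{eq:R}
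\end{equation}
Let a bar denote the acceptance-corrected mean over top pairs of mass $\sqrt s$, with any cuts on $z$. Equations~(\ref{eq:proj}), (\ref{eq:key}) and~(\ref{eq:R}) give
\begin{equation}
R(s)=\frac{r\beta^3}{\overline S},\qquad
\rho(s)=\frac{2\beta^2}{3}\;\frac{\overline{P_s}}{(1-\beta^2)\,\overline{(P_++P_-)}-2\,\overline{P_0}} .
\label{eq:measR}
\end{equation}
The second formula needs $a_t\ne0$, which follows from the opposite signs of $c_{tL}$ and $c_{tR}$. The projectors are measured as in Eq.~(\ref{eq:hat}), using $P_s=(1-\sg_1\cdot\sg_2)/4$ and $P_++P_-=[1+(\sg_1\cdot\n)(\sg_2\cdot\n)]/2$. Thus $R(s)$ and $\rho(s)$ are both obtained without a mass hypothesis.

If CP is conserved, $X=\pm mm'$. With $\mu_1^2=\Sigma+2X$ and $\mu_2^2=\Sigma-2X$, we then have
\begin{equation}
\rho=\frac{\mu_1^2\,(\mu_2^2-s)}{(\mu_1^2-s)(\mu_2^2+2s)},\qquad
\frac{d\Gamma_{b\bar b}}{ds}\propto(\mu_1^2-s)^{3/2}(\mu_2^2-s)^{1/2}(\mu_2^2+2s).
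\label{eq:CP}
\end{equation}
A rational function is fixed by its values on any interval. The pole of $\rho$ at negative $s$ gives $\mu_2$. The other pole gives $\mu_1$, and it is absent only if $\mu_1=\mu_2$. Hence
\[
m=\tfrac12(\mu_1+\mu_2),\qquad m'=\tfrac12|\mu_1-\mu_2|
\]
are determined. The ratio $r'/r$ and the known relative sign of the top couplings give $v_t^2/a_t^2$. Every quantity in Eqs.~(\ref{eq:R}) and~(\ref{eq:CP}) is now known, and so is the ratio fitted in Ref.~\cite{Acharya}:
\begin{equation}
\frac{{\rm Br}(\tilde g\to t\bar t\chi)}{{\rm Br}(\tilde g\to b\bar b\chi)}
=\int_{4m_t^2}^{\Delta^2}ds\,R(s)\,\frac{d\Gamma_{b\bar b}}{ds}\bigg/\int_0^{\Delta^2}ds\,\frac{d\Gamma_{b\bar b}}{ds}.
\label{eq:BR}
\end{equation}
The singlet fraction is small at large $s$, so this determination of the masses needs many events. Result~1 does not rely on it.

\subsection{Statistical cost, and bounds without spin analysis}

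The odd moments of $\uu$ vanish. With full acceptance, the second moment of $\hat S$ is therefore the same in every spin state:
\begin{equation}
\mathrm E\,\hat S^2=\left(\frac{9}{2\kappa^4}\right)^2\left(\frac{\kappa^2}{3}\right)^2\sum_{i,j}(\delta^{ij}-3n^in^j)^2=\frac{27}{2\kappa^4}\approx80 .
\end{equation}
For $N$ equally weighted top pairs in a narrow range of $s$, the relative error on the monopole term is then $9/(\overline S\sqrt N)$. As a rough guide, take $\overline S=0.8$ and $N=1000$, and suppose that one stop and one sbottom dominate. Their mass ratio scales as $r^{1/4}$ and has an error of about $9\%$. This estimate ignores the quadrupole term, the spread of $G_0$, acceptance losses and the error on $N_F$. The error falls as $N^{-1/2}$, whereas the bias from a wrong template does not decrease with more data.

For smaller samples one can omit the spin analysis and keep rigorous limits. Let $w[c]$ be the weight $w$ with $\hat S$ replaced by a number $c(s)$. Let $\Delta_0\le\Delta$ be any lower limit on the mass gap. Every pair mass observed in the $t\bar tb\bar b$ sample is such a limit.

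\medskip
\noindent\textbf{Result 2.} \emph{Under the conditions of Result 1,}
\begin{equation}
\mathrm E\sum w[c_-]\;\le\;r\,N_F\;\le\;\mathrm E\sum w[1],\qquad
c_-=\beta^2\left[1+(1-\beta^2)\,\frac{\Delta_0^2+2s}{2(\Delta_0^2-s)}\right]^{-1},
\label{eq:bracket}
\end{equation}
\emph{where $c_-=0$ for $s\ge\Delta_0^2$.}
\medskip

The replacement leaves the quadrupole term in Eq.~(\ref{eq:step}) unchanged. The monopole term is nonnegative at each $z$, and by Eq.~(\ref{eq:R}) it is multiplied by $c\,[1+(1-\beta^2)d]/\beta^2$. It remains to bound $d$, which is a weighted average of $\tfrac12$ and $\tfrac32\rho-1$.

Since $\rho\ge0$, we have $d\ge-1$, which gives the upper bound. In Eq.~(\ref{eq:rho}) the numerator decreases with $X$ and the denominator increases. The maximum of $\rho$ is therefore at $X=-mm'$, where $\mu_1=\Delta$ in Eq.~(\ref{eq:CP}). For $s<\Delta_0^2$ this gives
\[
\rho\le\frac{\Delta^2}{\Delta^2-s}\le\frac{\Delta_0^2}{\Delta_0^2-s},\qquad
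d\le\frac{\Delta_0^2+2s}{2(\Delta_0^2-s)},
\]
and the lower bound follows.

For example, $\sqrt s=1$~TeV and $\Delta_0=2$~TeV give $c_-=0.79$. The monopole term is then confined to $\pm12\%$, or $\pm3\%$ in its fourth root, for every spectrum with $\Delta\ge\Delta_0$ and every CP phase.

\subsection{Wino and higgsino LSPs}
\label{sec:chargino}

With a light chargino the mode $tb$ is also open, and flavour no longer fixes the pairing. The differential branching ratios can still be measured exactly, on a subset of the events.

Assume that the neutralinos and charginos in the decay have a common mass $m'$ and appear only as missing energy. We now allow any Hermitian local decay interaction with a bounded number of derivatives. This covers bino, wino and higgsino LSPs, squark mixing, and squark propagators expanded to any fixed order in the inverse squark masses. Let $c$ run over $tt$, $tb$ and $bb$, including charge conjugates, and let $n_c$ be the number of tops.

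Choose any upper limit $\Delta_1\ge\Delta$. A generous choice costs only statistics. Consider events with $n_c$ hadronic tops and $4-n_c$ direct $b$ quarks, and assign two of the $b$ quarks to gluino 2. As in Ref.~\cite{Rajaraman}, we use the endpoint of the pair mass to resolve the pairing. Accept an assignment only if each of the other two pairings contains a pair heavier than $\Delta_1$. Both true pairs have mass at most $\Delta$, so every accepted assignment is correct.

Include this requirement in the acceptance $e$. The spinors and momenta of the first pair are polynomials in $\n$, so section~\ref{sec:acc} applies, with a larger space of functions and with $n_c$ polarimeters. Let $w_c$ be the result of applying Eq.~(\ref{eq:dual}) to the constant weight $B_h^{-n_c}$.

\medskip
\noindent\textbf{Result 3.} \emph{Let $f(z)$ be any bounded selection, supported where $C^{-1}$ is bounded for the channels being compared. There is a measure $\nu$, the same for all channels, such that}
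\begin{equation}
\mathrm E\sum f(z)\,w_c=\int d\nu(z)\,f(z)\,\frac{d\Gamma_c}{ds},
\label{eq:diff}
\end{equation}
\emph{where the sum runs over accepted assignments. The ratios of these sums at fixed $s$ are the differential branching ratios $R_c(s)=(d\Gamma_c/ds)/(d\Gamma_{bb}/ds)$, for any masses, production mechanism and missing energy cut.}
\medskip

By section~\ref{sec:acc}, the left side is the rate at fixed $z$, integrated over all internal variables of the first pair and weighted by $f$. It includes a factor of 2 in every channel. For $c\ne bb$ this comes from the two gluino labels, and for $c=bb$ from the two assignments.

We must show that this rate depends on $c$ only through $d\Gamma_c/ds$. We use the CPT argument for Majorana decays~\cite{CPT}. At first order in a Hermitian interaction, a decay has the same rate as the charge conjugate decay with equal momenta and all spins reversed. The gluino is its own antiparticle. The rate summed over final spins and conjugate states is therefore even in the gluino polarization vector. It is also affine in that vector, so it is independent of it.

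Rotational invariance then makes $q_1$ isotropic in the gluino rest frame. Its magnitude there is fixed by $m$, $m'$ and $s$. At given $s$, every channel thus produces the same distribution of $q_1$ and of the LSP momentum, with the same correlation to the rest of the event. This proves Eq.~(\ref{eq:diff}).

The required values of $z$ exist when the gluinos have a large enough relative velocity, since the masses of wrongly paired quarks grow with it. The measured ratios identify the LSP. When $m_t$ is negligible, the dimension-six couplings of Ref.~\cite{GGS} give
\[
R_{tb}=0\ \ (\text{bino}),\qquad R_{tt}=1,\ R_{tb}=4\ \ (\text{wino}),\qquad R_{tb}=1+R_{tt}\ \ (\text{higgsino}).
\]

\section{Conclusion}

We have shown that the gluino decay pattern can be measured without assuming a spectrum or a production model. For a bino LSP, the sum rules~(\ref{eq:main}) give both third generation squark mass ratios from two reconstructed tops and a count of four-$b$ events. The dependence on the mass hypothesis, which reached a factor of two in the template fit of Ref.~\cite{Acharya}, cancels identically. The differential branching ratio follows from the same data, and so do the masses and the integrated ratio when CP is conserved. For wino and higgsino LSPs, the differential ratios can be measured with only an upper limit on the mass gap.

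The results have definite limits. We have not computed QCD corrections to the decays, or the effects of jet resolution and misassigned jets. Results 1 and 2 neglect terms suppressed by the squark masses, generically of relative order $m^2/m_{\tilde q}^2$. They do not apply when a squark is close to the gluino in mass, as in Models B and C of Ref.~\cite{Acharya}. Result 3 includes such terms to any fixed order, but uses only part of the sample. The method does not give the total cross section.

Finally, we do not claim a smaller statistical error than a fit with correct templates. Gluinos decaying to $t\bar t\chi$ are excluded below $2.44$~TeV for a massless LSP~\cite{ATLAS}, so the samples needed for the spin weights would most likely come from a higher energy collider. The bounds~(\ref{eq:bracket}) are the version suited to smaller samples. A detector-level study is needed to establish the luminosity required in either case.

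\end{document}
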